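\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GF}{\mathbb F}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\str}{\mathbf}
\title[Big Ramsey degrees and EPPA for hypertournaments]{Big Ramsey degrees and EPPA\\ for homogeneous hypertournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

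\begin{document}
\begin{abstract}
Kone\v cn\'y recently proved that the linearly ordered finite $n$-hypertournaments omitting a family $\F$ of pair-cancelling configurations form a Ramsey class, and asked when this has an infinite counterpart. We give the complete answer: for every $n\ge3$, the generic $\F$-free $n$-hypertournament has finite big Ramsey degrees if and only if $\F$ is empty.

We also strengthen his theorem on the failure of EPPA to an exact classification. For $n\ge4$, a finite $n$-hypertournament has an EPPA-witness if and only if it embeds into the homogeneous one on $n+1$ vertices or, when $n=4$, into one of two homogeneous ones on nine vertices. This proves his EPPA conjecture for all $n\ge4$. For $n=3$ we show that EPPA fails for the $\str H_4$-free and for the even hypertournaments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In an \emph{$n$-hypertournament}, every set of $n$ vertices carries an orientation, that is, an enumeration up to even permutations. A structure is \emph{homogeneous} if all its finite partial automorphisms are restrictions of automorphisms.

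For $n\ge3$, the known countably infinite homogeneous $n$-hypertournaments are the cyclic order ($n=3$), Cherlin's generic even hypertournaments ($n$ odd; see~\cite{CHKN,Kon}), and continuum many examples due to Sullivan~\cite{Sul}. Sullivan's examples are the Fra\"iss\'e limits of the classes $\Forb(\F)$, where $\F$ consists of \emph{pair-cancelling} hypertournaments. The best known of them omits the four-vertex $3$-hypertournament $\str H_4$.

Kone\v cn\'y~\cite[Theorem~1.1]{Kon} proved that each of Sullivan's classes becomes Ramsey after adding a free linear order. The natural strengthening of this theorem asks for a copy of the whole Fra\"iss\'e limit with boundedly many colours, that is, for \emph{finite big Ramsey degrees}. He observed that this holds for $\F=\varnothing$ by~\cite{BCD}, and asked about the other families, in particular $\F=\{\str H_4\}$ \cite[Question~6.5]{Kon}. We decide all of them.

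\begin{theorem}\label{thm:big}
Let $n\ge3$ and let $\F$ be a family of finite pair-cancelling $n$-hypertournaments. The Fra\"iss\'e limit of $\Forb(\F)$ has finite big Ramsey degrees if and only if $\F=\varnothing$.
\end{theorem}

The cyclic order and the even hypertournaments have finite big Ramsey degrees~\cite[Section~6.3]{Kon}, so the question is now settled for every known example.

In binary languages, free amalgamation classes with finitely many constraints have finite big Ramsey degrees~\cite{Zuc}, while infinitely many constraints can make the degrees infinite~\cite{Sau}. Infinite degrees also occur for the pseudotree~\cite{CEW}, and we recall that further examples were announced by Hubi\v cka, Kone\v cn\'y, Todor\v cevi\'c and Zucker. The closest result to Theorem~\ref{thm:big} that we know is by Hu~\cite{Hu}, who designed a finitely constrained ternary free amalgamation class in which a vertex has infinite degree. From Sauer and Hu we take the principle that types over a finite set can be told apart, in every subcopy, by the configurations they allow. In our setting neither the language nor the constraints can be chosen, and the work lies in extracting such configurations from an arbitrary $\F$.

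\medskip

Our second topic is the extension property for partial automorphisms (EPPA; see Section~\ref{sec:eppa}). By~\cite[Theorem~1.3]{Kon}, it fails for unbounded strong amalgamation classes with $n\ge6$, for Sullivan's classes with $n\ge4$, and for even $5$-hypertournaments. Kone\v cn\'y conjectured that it fails for the age of every countably infinite homogeneous $n$-hypertournament with $n\ge3$ \cite[Conjecture~5.6]{Kon}. For $n\ge4$ we remove all assumptions on the class and determine which individual structures have a witness. Below, $\str H_{n+1}$ is the homogeneous $n$-hypertournament on $n+1$ vertices, and $\str N_0,\str N_1$ are the two $\PGL_2(8)$-invariant $4$-hypertournaments on the projective line over $\GF_8$.

\begin{theorem}\label{thm:eppa}
Let $n\ge4$. A finite $n$-hypertournament has an EPPA-witness among the finite $n$-hypertournaments if and only if
\begin{enumerate}[label=(\roman*),nosep]
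\item it embeds into $\str H_{n+1}$, or
\item $n=4$ and it embeds into $\str N_0$ or $\str N_1$.
\end{enumerate}
In particular, no class of finite $n$-hypertournaments with a member on more than $\max(n+1,9)$ vertices has EPPA.
\end{theorem}

In arity three, the failure of EPPA was known only for cyclic orders. According to~\cite[Section~6.2]{Kon}, five unbounded amalgamation classes are defined by constraints on at most five vertices. They consist of the cyclic orders, the even, the $\str H_4$-free, the $\str P$-free, and all $3$-hypertournaments, where $\str P$ is a five-vertex structure recalled in Section~\ref{sec:three}. The next theorem leaves only the last class open.

\begin{theorem}\label{thm:three}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Every EPPA-witness for the three-vertex $3$-hypertournament contains $\str H_4$.
\item Every EPPA-witness for a sufficiently large $3$-hypertournament contains $\str P$.
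\end{enumerate}
Consequently, the classes of finite $\str H_4$-free, $\str P$-free, and even $3$-hypertournaments do not have EPPA.
\end{theorem}

Theorem~\ref{thm:eppa} relies on Bender's theorem on strongly embedded subgroups when $n\in\{4,5\}$, and Theorem~\ref{thm:three}(ii) relies on the classification of finite simple groups. Lifting symmetries through Sylow $2$-subgroups and passing to vertex links are ideas from~\cite[Section~5]{Kon}. Sylow $2$-subgroups of the automorphism groups of even $3$-hypertournaments were studied earlier by Babai and Cameron~\cite{BC}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Hypertournaments}
We use the notation of~\cite{Kon} and assume $n\ge3$ throughout. An $n$-hypertournament $\str X$ is a set $X$ with a function $\omega$ from injective $n$-tuples to $\Z_2$ such that permuting a tuple adds the parity of the permutation to its value. To \emph{reverse} an $n$-set is to add $1$ to the values of all its enumerations. The class $\Forb(\F)$ consists of the finite $n$-hypertournaments into which no member of $\F$ embeds. For odd $n$, a hypertournament is \emph{even} if, for each injective $(n+1)$-tuple, the values of its $n+1$ subsequences of length $n$ sum to zero.

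Suppose that $X=\{x_0,\dots,x_n\}$, and put $t_i=\omega(x_0,\dots,\widehat{x_i},\dots,x_n)+i$. Changing the enumeration by a permutation $\pi$ permutes the $t_i$ and adds the parity of $\pi$ to each of them~\cite[proof of Lemma~2.1]{Kon}. The sets $\{x_i:t_i=0\}$ and $\{x_i:t_i=1\}$ therefore form a canonical partition, and we call them the \emph{sides} of $\str X$. The automorphisms of $\str X$ are the even permutations preserving the sides and the odd permutations exchanging them. The size $d$ of the smaller side determines $\str X$ up to isomorphism~\cite[Lemma~2.1]{Kon}, and this type is denoted $\str T_{n,d}$.

We put $\str H_{n+1}=\str T_{n,0}$. Its automorphism group is the alternating group, it is homogeneous, and it contains every $n$-hypertournament on at most $n$ vertices.

\begin{observation}\label{obs:H}
In an $n$-hypertournament on $n+2$ vertices, some $(n+1)$-set does not induce $\str H_{n+1}$.
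\end{observation}
\begin{proof}
If all of them induce $\str H_{n+1}$, then the orientation of one $n$-set determines all the others. So there are just two such structures on the given vertex set, and the alternating group preserves both. But some double transposition acts on an $n$-set as a single transposition.
\end{proof}

\subsection{Completions}
Following Sullivan~\cite{Sul}, an $n$-hypertournament with more than $n$ vertices is \emph{pair-cancelling} if there are no distinct vertices $u,v$ and linear order of the other vertices for which $\omega(u,v,w_1,\dots,w_{n-2})$ is constant on increasing tuples $(w_1,\dots,w_{n-2})$.

Let $\F$ consist of finite pair-cancelling $n$-hypertournaments and put $\K=\Forb(\F)$. This class has strong amalgamation~\cite[Proposition~2.5]{Sul}. Hence its Fra\"iss\'e limit $\str M$ has the following \emph{extension property}: if $\str D\subseteq\str E\in\K$, then every embedding $\str D\to\str M$ extends to an embedding of $\str E$ which maps $E\setminus D$ outside any prescribed finite set.

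A \emph{partial hypertournament} is a graph together with an orientation of each of its $n$-cliques. It is \emph{admissible} if every clique induces a member of $\K$. Given a linear order of its vertices, we define its \emph{completion} as follows. For each $n$-set which is not a clique, take its lexicographically least non-edge $u<v$, list its other vertices as $w_1<\dots<w_{n-2}$, and put $\omega(u,v,w_1,\dots,w_{n-2})=0$. Completion commutes with taking induced substructures. The next lemma is the argument of~\cite[Proposition~3.3]{Kon}.

\begin{lemma}\label{lem:completion}
The completion of a finite admissible partial hypertournament belongs to $\K$.
\end{lemma}
\begin{proof}
A copy of a member of $\F$ cannot be a clique. Its least non-edge then shows that it is not pair-cancelling.
\end{proof}

\subsection{Ramsey theory}
The \emph{big Ramsey degree} of a finite substructure $\str A$ of a countable structure $\str M$ is the least $t$ such that every finite colouring of the embeddings $\str A\to\str M$ takes at most $t$ values inside some copy of $\str M$ in $\str M$. It is infinite if there is no such $t$. We say that $\str M$ has \emph{finite big Ramsey degrees} if the degree of every $\str A$ is finite.

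A relational structure is \emph{irreducible} if any two of its vertices lie in a common tuple of a relation. For ordered structures, we do not count the order as one of these relations. The Ne\v set\v ril--R\"odl theorem~\cite{NR} (see also~\cite{HN}) states that the finite linearly ordered structures omitting a given family of irreducible structures form a Ramsey class. Applying it once for each substructure of $\str X$ gives the following form.

\begin{theorem}\label{thm:NR}
For every finite linearly ordered relational structure $\str X$ and every $r$, there is a finite linearly ordered structure $\str Y$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item every irreducible substructure of $\str Y$ embeds into $\str X$ when the orders are ignored;
\item for every $r$-colouring of the subsets of $Y$ there is an embedding $e\colon\str X\to\str Y$ such that the colour of $e(Z)$, for $Z\subseteq X$, depends only on the isomorphism type of the ordered structure $\str X[Z]$.
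\end{enumerate}
\end{theorem}

\section{Big Ramsey degrees}\label{sec:big}
This section proves Theorem~\ref{thm:big}. Fix a nonempty family $\F$ of finite pair-cancelling $n$-hypertournaments. Let $\K=\Forb(\F)$, let $\str M$ be its Fra\"iss\'e limit, and let $m>n$ be the least size of a member of $\F$.

The plan is as follows. A tuple of fixed length will define a directed graph on an initial segment of $\str M$, and its colour will be the distance between two vertices of this graph. In any copy of $\str M$ it is easy to create a path of length $k$. The difficulty is to exclude shortcuts through vertices outside the copy. We do so by building inside the copy a configuration in which a shortcut would start a contradictory chain of implications.

\subsection{Implications}
Implication gadgets for $\str H_4$ appear in~\cite{CHKN}. Every family $\F$ has one.

\begin{lemma}\label{lem:gadget}
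There are $\str G\in\K$ on $m$ vertices and distinct $n$-sets $U,V\subseteq G$ such that
\begin{enumerate}[label=(G\arabic*),nosep]
\item\label{G1} reversing both $U$ and $V$ gives a member of $\K$;
\item\label{G2} reversing only $V$ gives a structure outside $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the choice of $m$, every $m$-vertex structure outside $\K$ is pair-cancelling. Let $\str L$ be the hypertournament on $\{1,\dots,m\}$ with value $0$ on all increasing tuples. For each $i<m$ it satisfies $\omega(i,i+1,w_1,\dots,w_{n-2})=0$ whenever $w_1<\dots<w_{n-2}$. No $n$-set contains all the pairs $\{i,i+1\}$. Hence reversing at most one $n$-set of $\str L$ gives a member of $\K$.

Choose $\str F\notin\K$ on $\{1,\dots,m\}$ which differs from $\str L$ on as few $n$-sets as possible, and let $U,V$ be two of these sets. By minimality, reversing $U$ alone or $V$ alone in $\str F$ gives a member of $\K$. Let $\str G$ be $\str F$ with $V$ reversed.
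\end{proof}

We say that a map \emph{respects} an oriented $n$-set if it is injective on it and preserves its orientation. By~\ref{G2}, an injection $G\to M$ which respects all $n$-sets other than $V$ also respects $V$.

\subsection{Two periodic structures}
We first chain copies of $\str G$, called \emph{blocks}, into an infinite partial hypertournament $\str W$. Put $d=|V\setminus U|$, so that $1\le d\le n$, and put $L=6nd$. The intervals
\[
 I_s=\{sd,sd+1,\dots,sd+n-1\}\qquad(s\in\Z)
\]
are called \emph{windows}.

Let $G_s$ consist of the interval $I_s\cup I_{s+1}$ and $m-n-d$ new vertices, which are not integers. Choose a bijection $\beta_0\colon G\to G_0$ taking $U$ to $I_0$ and $V$ to $I_1$, and let $\beta_s\colon G\to G_s$ be its translates. Either $\beta_{s-1}$ and $\beta_s$ induce the same orientation of $I_s$ for all $s$, or they do so for no $s$. In the latter case, replace $\beta_s$ by $\beta_s\pi$ for odd $s$, where $\pi$ is a permutation of $G$ which preserves $U$ and $V$ and is odd on each of them. Such a $\pi$ exists because $|U\cap V|\ge2$ or $d\ge2$. Now orient $G_s$ so that $\beta_s$ is an isomorphism. This is consistent, since $G_{s-1}\cap G_s=I_s$ and non-consecutive blocks share fewer than $n$ vertices.

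Next, let $Q$ be an $n$-subset of some $G_s$ which is not a window; the index $s$ is then unique. Attach a block $G_Q$, consisting of $Q$ and $m-n$ new vertices, in which $Q$ with its given orientation plays the role of $V$. We do this for all such $Q$, invariantly under translation by $L$.

Join two vertices if they lie in a common block. Every clique lies in a block. Indeed, a clique containing a new vertex of $G_Q$ lies in $G_Q$. Any other clique containing a new vertex of $G_s$ lies in $G_s$. A clique of integers lies in any interval $I_s\cup I_{s+1}$ containing its least and greatest elements. We have thus defined an admissible partial hypertournament $\str W$. The only windows in $G_s$ are $I_s$ and $I_{s+1}$, and there is none in $G_Q$. So by~\ref{G1}, the structure $\str W'$ obtained by reversing all windows is admissible too.

Let $\tau$ be the automorphism of $\str W$ given by translation by $L$. We have
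\begin{equation}\label{eq:far}
 \text{for $j\ne0$, no path of length at most $3$ joins a vertex $v$ to $\tau^jv$.}
\end{equation}
To see this, place each integer at its own position, and place the new vertices of $G_s$ and of the blocks $G_Q$ with $Q\subseteq G_s$ at position $sd$. The positions of adjacent vertices differ by less than $2n$, whereas $L\ge6n$.

Call the integer multiples of $n$ \emph{low}, and all other vertices of $\str W$ \emph{high}. Each window consists of one low vertex and $n-1$ high integers, and $\tau$ preserves both kinds of vertices.

The second structure $\str W^*$ has the same vertices as $\str W$. It agrees with $\str W$ on the set of low vertices and on the set of high vertices. A low vertex $y$ and a high vertex $z$ are adjacent in $\str W^*$ if $y$ and $\tau^{-j}z$ are adjacent in $\str W$ for some $j\in\Z$.

Consider a clique $Y\cup Z$ of this graph with nonempty low part $Y$ and nonempty high part $Z$. By~\eqref{eq:far}, the integer $j$ is unique for each pair $(y,z)\in Y\times Z$, and it does not change if we change only $y$ or only $z$. So there is a unique $j$, the \emph{offset} of the clique, for which $Y\cup\tau^{-j}Z$ is a clique of $\str W$. If $|Y\cup Z|=n$, we copy its orientation from $Y\cup\tau^{-j}Z$, taken in $\str W$ if $j=0$ and in $\str W'$ if $j\ne0$.

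Every clique of $\str W^*$ is isomorphic to a clique of $\str W$ or $\str W'$, so $\str W^*$ is admissible. Note that the offset affects only the orientations of those $n$-cliques which come from windows.

\subsection{The colouring}
Let $W_0$ be the union of the blocks $G_s$ with $0\le s<6n$ and of the blocks $G_Q$ attached to them; we call these the blocks of $W_0$. The first window of $W_0$ is $I_0$, and the last is $I_{6n}=\tau I_0$. Its set of low vertices is $C=\{0,n,\dots,L\}$. Let $X_0$ be its set of high vertices. A map $W_0\to M$ is \emph{regular} if it is injective on each block of $W_0$ and respects all $n$-subsets of these blocks, except possibly the windows.

Enumerate $M$ in order type $\mathbb N$, and let $M_w$ be the finite initial segment ending with $w$. Given $w\in M$ and $x\colon X_0\to M$, define a directed graph on $M_w$ as follows. There is an arc $c\to c'$ if some $f\colon C\to M_w$ with $f(0)=c$ and $f(L)=c'$ makes $f\cup x$ regular. Let $\chi(a,b,w,x)$ be the length of a shortest directed path from $a$ to $b$ in this graph, and let it be $0$ if there is none. We regard $\chi$ as a colouring of the tuples of length $|X_0|+3$.

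\begin{proposition}\label{prop:persistent}
For every copy $\str M'$ of $\str M$ in $\str M$ and every $k\ge1$, some injective tuple from $M'$ has colour $k$.
\end{proposition}
\begin{proof}
Put $D=\{0,n,\dots,kL\}$ and $X=\bigcup_{0\le j<k}\tau^jX_0$. Embed the completion of $\str W^*[D]$, taken in the natural order, into $\str M'$, and identify $D$ with its image. Choose $w\in M'\setminus D$ with $D\subseteq M_w$.

\smallskip
\emph{Placing the high vertices.} We show that $X$ can be identified with a subset of $M'\setminus M_w$ so that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item\label{a} Every $n$-clique of $\str W^*[D\cup X]$ has the same orientation in $\str M$ as in $\str W^*$.
\item\label{b} Let $Z\subseteq X_0$ be a clique with at most $n-1$ vertices, at most $n-2$ of which are integers, and let $0\le j<k$. Then $\mathrm{id}_{M_w}\cup\tau^j|_Z$ is a partial automorphism of $\str M$.
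\end{enumerate}

Make $X$ into a relational structure $\str X$ which records all of $\str W^*[D\cup X]$ outside $D$. It has the adjacency relation, and a unary relation for the neighbourhood of each vertex of $D$. For each injective tuple $\bar c$ from $D$ of length less than $n$, including the empty tuple, and each $\varepsilon\in\Z_2$, it has a relation consisting of all $\bar z$ such that $\bar c\bar z$ is an $n$-clique with value $\varepsilon$. The irreducible substructures of $\str X$ are exactly its cliques.

Order $X$ so that its intersection with each $\tau$-orbit is an interval. The vertices of a clique lie in different orbits, so $\tau^j$ is increasing on each clique of $X_0$. If $Z$ is as in~\ref{b}, then no $n$-clique in $D\cup Z$ comes from a window. Hence $\tau^j|_Z$ is an isomorphism between ordered substructures of $\str X$.

Let $r$ exceed the number of isomorphism types over $M_w$ of tuples from $M$ of length less than $n$, and take $\str Y$ from Theorem~\ref{thm:NR}. By part~(i) of that theorem, the relations of $\str Y$ describe a partial hypertournament on the disjoint union $D\cup Y$ which extends $\str W^*[D]$, and each of its cliques is isomorphic to a clique of $\str W^*$. It is therefore admissible. Complete it using the order in which $D$ precedes $Y$. By Lemma~\ref{lem:completion} and the extension property of $\str M'$, the completion embeds into $\str M'$ over $D$ with $Y$ outside $M_w$.

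Colour each subset of $Y$ of size less than $n$ by the type of its increasing enumeration over $M_w$, and give all larger subsets one further colour. Identify $X$ with the copy given by Theorem~\ref{thm:NR}(ii). Then~\ref{a} and~\ref{b} hold.

Let $a$ and $b$ be the vertices $0$ and $kL$ of $D$, and let $x$ be the inclusion of $X_0$. We claim that $\chi(a,b,w,x)=k$.

\smallskip
\emph{There is a path of length $k$.} For $0\le i<k$, the map $\tau^i|_C\cup x$ is regular, by~\ref{a} and because offsets affect only windows. It gives an arc $iL\to(i+1)L$.

\smallskip
\emph{There is no shorter path.} Suppose that $f_0,\dots,f_{l-1}\colon C\to M_w$ witness a path from $a$ to $b$, where $1\le l<k$. Put
\[
 g_j=f_j\cup\tau^j|_{X_0}\qquad(0\le j<l).
\]
We show that $g_j$ is regular. It is injective on blocks, because $f_j\cup x$ is and $X\cap M_w=\varnothing$. Let $Q$ be an $n$-subset of a block of $W_0$ which is not a window.
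\begin{itemize}[nosep]
\item If $Q$ has no low vertex, then $g_j$ respects $Q$ by~\ref{a}.
\item If $Q$ has a low vertex and at most $n-2$ high integers, then $g_j$ respects $Q$ by~\ref{b}, since $f_j\cup x$ does.
\item Otherwise $Q$ consists of one low vertex and $n-1$ high integers. Then $G_Q$ is a block of $W_0$. Every other $n$-subset of $G_Q$ contains a new vertex, so it falls under one of the first two cases. By~\ref{G2}, $g_j$ respects $Q$ as well.
\end{itemize}

Now apply~\ref{G2} to the blocks $G_0,\dots,G_{6n-1}$ in turn: if $g_j$ respects $I_0$, then it respects $I_1,\dots,I_{6n}=\tau I_0$. Since $f_j(L)=f_{j+1}(0)$, the maps $g_j\tau$ and $g_{j+1}$ agree on $I_0$ for $j<l-1$. Finally, $g_0$ is the identity on $I_0$, so it respects $I_0$ by~\ref{a}. By induction, $g_{l-1}\tau$ respects $I_0$.

However, $g_{l-1}\tau$ maps $(0,1,\dots,n-1)$ to $(kL,lL+1,\dots,lL+n-1)$. This clique of $\str W^*[D\cup X]$ comes from the window $\tau^kI_0$ with offset $l-k\ne0$. By~\ref{a}, its orientation in $\str M$ is the reversed one, a contradiction.
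\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}]
For $\F=\varnothing$, finiteness follows from~\cite{BCD}, as explained in~\cite[Section~6.3]{Kon}. Let $\F\ne\varnothing$. There are finitely many members of $\K$ on the vertex set $\{1,\dots,|X_0|+3\}$. Suppose that their big Ramsey degrees are all finite, with sum $t$. Treating them one at a time, we find a copy of $\str M$ on whose injective tuples $\chi$ takes at most $t$ values modulo $t+1$. This contradicts Proposition~\ref{prop:persistent}.
\end{proof}

\section{EPPA in arity at least four}\label{sec:eppa}
A finite $n$-hypertournament $\str B$ is an \emph{EPPA-witness} for its substructure $\str A$ if every partial automorphism of $\str A$, that is, every isomorphism between two substructures of $\str A$, is a restriction of an automorphism of $\str B$. In that case we also call the set $A$ \emph{extendable} in $\str B$. A class has \emph{EPPA} if it contains a witness for each of its members. Subsets of extendable sets are extendable, and so are their images under $\Aut(\str B)$.

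\begin{observation}\label{obs:inv}
An involution in the automorphism group of an $n$-hypertournament fixes at most $n-3$ vertices.
\end{observation}
\begin{proof}
Otherwise it acts as a transposition on the $n$-set formed by $n-2$ fixed vertices and one of its $2$-cycles.
\end{proof}

For $n=4$, this will put us in the setting of Bender's theorem.

\begin{theorem}[\cite{Ben}]\label{thm:bender}
Let $G$ be a finite transitive permutation group which contains $\Z_2^2$ and in which every involution fixes exactly one point. Then $G$ has a normal subgroup of odd index which is $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$ in its natural doubly transitive action, where $q\ge4$ is a power of $2$.
\end{theorem}

\subsection{Projective lines}
Let $q$ be a power of $2$. The group $\PGL_2(q)=\mathrm{PSL}_2(q)$ is sharply $3$-transitive on the projective line $\GF_q\cup\{\infty\}$, and its normaliser in the symmetric group is $\PGammaL_2(q)$. We change coordinates freely by elements of $\PGL_2(q)$. Each involution of $\PGL_2(q)$ has exactly one fixed point, and those fixing $\infty$ are the nontrivial translations. For a subfield $K$, a \emph{$K$-subline} is an image of $K\cup\{\infty\}$ under $\PGL_2(q)$. Any three points lie on exactly one $K$-subline, and $\PGammaL_2(q)$ permutes the $K$-sublines.

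Call $z\notin Q$ a \emph{centre} of a $4$-set $Q$ if the elements of $Q$ sum to zero in coordinates where $z=\infty$. This does not depend on the choice of such coordinates. For finite $z$, the condition reads $\sum_{y\in Q}1/(y+z)=0$, where $1/\infty=0$. In particular,
\begin{equation}\label{eq:centre}
 z\text{ is a centre of }\{\infty,a,b,c\}\iff z^2=ab+ac+bc,
\end{equation}
so every $4$-set has exactly one centre.

We first describe $\str N_0$ and $\str N_1$. According to~\cite{Kon}, the finite homogeneous hypertournaments were classified in unpublished notes of Cherlin, so we claim no novelty for the next lemma.

\begin{lemma}\label{lem:nine}
There are exactly two $\PGL_2(8)$-invariant $4$-hypertournaments $\str N_0,\str N_1$ on $\GF_8\cup\{\infty\}$. Both are homogeneous and contain $\str T_{4,1}$.
\end{lemma}
\begin{proof}
The group $\Gamma=\PGammaL_2(8)$ has order $1512$. Nontrivial automorphisms of $\GF_8$ fix only $0$ and $1$, so $\Gamma$ acts freely on the $3024$ injective quadruples and has two orbits on them. Exchanging two entries changes the orbit. Otherwise $\Gamma$ would contain an involution with two fixed points, whereas all its involutions lie in $\PGL_2(8)$. The two ways of labelling the orbits by $\Z_2$ therefore give two hypertournaments.

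The stabiliser of a $4$-set in $\PGL_2(8)$ embeds into the alternating group of degree $4$. It has no element of order $3$, because point stabilisers have order $56$. So it has order at most $4$, and $\PGL_2(8)$, of order $504$, is transitive on the $126$ four-element sets. Hence there are no further invariant hypertournaments, and the group is also transitive on $5$-sets.

Let $Q$ be an additive subgroup of $\GF_8$ of order $4$. The translations by $Q$ are even automorphisms of $Q\cup\{\infty\}$, so $Q$ lies in one of its sides. By transitivity and Observation~\ref{obs:H}, every $5$-set has type $\str T_{4,1}$, and its singleton side is the centre of its other side. For $y\in\GF_8\setminus Q$, the singleton side of $Q\cup\{y\}$ therefore lies in $Q$. Translating by $Q$ shows that it is different for the four choices of $y$. Thus the five vertices outside $Q$ have different types over $Q$.

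Let $p$ be a partial automorphism. If its domain has at most three points, it extends by $3$-transitivity. Otherwise some element of $\Gamma$ agrees with $p$ on a $4$-set, and by the previous paragraph it agrees with $p$ everywhere.
\end{proof}

\begin{proposition}\label{prop:line}
Let $S$ be an extendable $4$-set in a finite $4$-hypertournament $\str B$. There is a set $\Omega\subseteq B$, identified with $\GF_q\cup\{\infty\}$ for a power $q$ of $2$, such that $\PGL_2(q)\le\Aut(\str B[\Omega])$ and every extendable set $T\supseteq S$ satisfies the following:
\begin{enumerate}[label=(\roman*),nosep]
\item $T\subseteq\Omega$;
\item every partial automorphism of $\str B[T]$ extends to an element of $\PGammaL_2(q)$;
\item every automorphism of order two of a substructure of $\str B[T]$ extends to an involution of $\PGL_2(q)$.
\end{enumerate}
\end{proposition}
\begin{proof}
All extendable sets containing $S$ lie in one orbit $\Delta$ of $\Aut(\str B)$. Let $G$ be the group induced on $\Delta$. By Observation~\ref{obs:inv} applied to $\str B[\Delta]$, pointwise stabilisers of pairs in $G$ have odd order.

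Suppose that $T_0\subseteq\Delta$ is extendable, $|T_0|\ge2$, and $E$ is a $2$-subgroup of $\Aut(\str B[T_0])$. The preimage of $E$ in the setwise stabiliser of $T_0$ maps onto $E$ with a kernel of odd order. So its Sylow $2$-subgroups map isomorphically onto $E$, and we call them \emph{lifts} of $E$.

Every permutation of a $3$-set is a partial automorphism. Lifting a transposition of a $3$-subset of $S$ gives an involution with exactly one fixed point. Thus $|\Delta|$ is odd, and every involution of $G$ has exactly one fixed point. Lifting the group of double transpositions of $S$ gives $\Z_2^2\le G$. Let $N$ be the normal subgroup provided by Theorem~\ref{thm:bender}. It contains all involutions of $G$. The lifts of two transpositions of a $3$-set generate a subgroup of $N$ of order divisible by $3$. Hence $N\ne\mathrm{Sz}(q)$, as Suzuki groups have order prime to $3$. If $N=\mathrm{PSL}_2(q)$, we take $\Omega=\Delta$ and are done.

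Let $N=\mathrm{PSU}_3(q)$, acting on the isotropic points of the unitary plane. We use the standard description of this action for even $q$. The involutions are the unitary transvections, and each preserves all lines through its fixed isotropic point. The line through two isotropic points contains $q+1$ of them. The transvections whose fixed points lie on that line induce $\PGL_2(q)$ on these $q+1$ points, in its natural action.

It follows that distinct $a,b,c\in\Delta$ are collinear if and only if some involution fixes $c$ and exchanges $a$ and $b$. So $G$ preserves collinearity, and extendable sets are collinear. Let $\Omega$ be the set of isotropic points on the line containing $S$. Then (i) holds. An element of $G$ which maps two points of $\Omega$ into $\Omega$ preserves $\Omega$ and normalises the induced group $\PGL_2(q)$. This gives (ii), which is trivial for domains with fewer than two points. An involution preserving $\Omega$ has its fixed point in $\Omega$, because $|\Omega|$ is odd. This gives (iii).
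\end{proof}

\subsection{The classification}
\begin{lemma}\label{lem:five}
Let $T$ be an extendable $5$-set in a finite $4$-hypertournament. Then $T$ does not have type $\str T_{4,2}$. If it has type $\str H_5$, then it contains every extendable set which shares four vertices with it.
\end{lemma}
\begin{proof}
Suppose that $T$ has one of these two types, and apply Proposition~\ref{prop:line} to any $4$-set $S\subseteq T$. We can write $T=\{a,b,c,u,v\}$ so that $(ab)(uv)$ and $(bc)(uv)$ are automorphisms. By~(iii), some element of $\PGL_2(q)$ permutes $a,b,c$ cyclically and fixes $u$ and $v$. In coordinates where $\{a,b,c\}=\{0,1,\infty\}$, it is $y\mapsto1/(y+1)$ or its inverse. So $u$ and $v$ are the roots of $y^2+y+1$, and $T$ is an $\GF_4$-subline. The group $\PGL_2(4)$ acts on $T$ by automorphisms as the alternating group, so $T$ has type $\str H_5$.

Now let $T'\supseteq S$ be extendable, let $y\in T'\setminus S$, and let $R$ be a $3$-subset of $S$. Any two four-vertex $4$-hypertournaments are isomorphic. By~(ii), $R\cup\{y\}$ is an image of $S$ under $\PGammaL_2(q)$, so it lies on an $\GF_4$-subline. This subline contains $R$ and therefore equals $T$.
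\end{proof}

\begin{lemma}\label{lem:six}
In the setting of Proposition~\ref{prop:line}, every extendable set $A\supseteq S$ with at least six vertices lies on an $\GF_8$-subline.
\end{lemma}
\begin{proof}
Three points determine a subline, so it suffices to prove this for each $6$-subset $T$ of $A$. By Lemma~\ref{lem:five}, all $5$-subsets of $A$ have type $\str T_{4,1}$. Put the singleton side of such a set at $\infty$. By Proposition~\ref{prop:line}(iii), a double transposition of the other side is induced by a translation, so that side sums to zero. Thus the singleton side is always the centre of the other side.

Choose coordinates with $T=Q\cup\{\infty,y\}$, where $\infty$ is the centre of $Q$. Centres are unique, so the singleton side of $Q\cup\{y\}$ lies in $Q$, and after a translation it is $0$. The singleton side of $T\setminus\{0\}$ is not $\infty$, because the other four points sum to $y\ne0$. After scaling we may assume that it is $y$ or $1$, and that $Q=\{0,1,\lambda,\lambda+1\}$. Put $\mu=\lambda^2+\lambda$. Since $0$ is the centre of $\{1,\lambda,\lambda+1,y\}$,
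\[
 \frac1y=1+\frac1\lambda+\frac1{\lambda+1}=\frac{\mu+1}{\mu}.
\]

Suppose that the singleton side of $T\setminus\{0\}$ is $y$. Then~\eqref{eq:centre} gives $y^2=\mu+1$, that is, $\mu^3+\mu+1=0$. So $\mu$ generates $\GF_8$, and $\lambda^8+\lambda=\mu^4+\mu^2+\mu=0$. Hence $T\subseteq\GF_8\cup\{\infty\}$.

Suppose that it is $1$. Then~\eqref{eq:centre} gives $1=\mu+y$, that is, $\mu^2+\mu+1=0$. So $\lambda^4+\lambda+1=0$. The permutation of $\{0,1,\infty,\lambda\}$ which fixes $\lambda$ and maps $0\mapsto1\mapsto\infty\mapsto0$ is even, and hence a partial automorphism. By Proposition~\ref{prop:line}(ii), $\lambda=1/(\theta(\lambda)+1)$ for some field automorphism $\theta$. Therefore $1+\lambda^{-1}$ is also a root of $z^4+z+1$, which means that $\lambda^4+\lambda^3+1=0$. The two equations give $\lambda^3=\lambda$, contradicting $\lambda\notin\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eppa}]
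The structures $\str H_{n+1}$, $\str N_0$ and $\str N_1$ are homogeneous, so they are witnesses for all their substructures. Conversely, let $\str B$ be an EPPA-witness for $\str A$. We may assume that $|A|\ge n+1$.

\smallskip
\emph{The case $n=4$.} If $|A|=5$, then $\str A$ is $\str H_5$ or $\str T_{4,1}$ by Lemma~\ref{lem:five}, and the latter embeds into $\str N_0$. If $|A|\ge6$, then $A$ lies on an $\GF_8$-subline by Lemma~\ref{lem:six}. The structure induced on this subline is $\PGL_2(8)$-invariant, so it is $\str N_0$ or $\str N_1$ by Lemma~\ref{lem:nine}.

\smallskip
\emph{The case $n=5$.} By Observation~\ref{obs:H}, it suffices to show that every extendable $6$-set $T$ has type $\str H_6$. For $y\in B$, let $\str B_y$ be the $4$-hypertournament on $B\setminus\{y\}$ with orientation map $\bar z\mapsto\omega(\bar z,y)$. If $y\in T$, then the sides of $T\setminus\{y\}$ in $\str B_y$ are the sides of $T$ with $y$ removed. They have different sizes, so all automorphisms of $\str B_y[T\setminus\{y\}]$ are even. Hence every partial automorphism of this structure, extended by $y\mapsto y$, is a partial automorphism of $\str B[T]$. So $T\setminus\{y\}$ is extendable in $\str B_y$.

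If $T$ has type $\str T_{5,2}$ or $\str T_{5,3}$, choose $y$ in a largest side. Then $T\setminus\{y\}$ has type $\str T_{4,2}$ in $\str B_y$, contrary to Lemma~\ref{lem:five}. Suppose that $T$ has type $\str T_{5,1}$, with singleton side $x$. Choose $y\in T\setminus\{x\}$ and a $5$-set $R\subseteq T$ containing $x$ and $y$. Extend an even permutation of $R$ taking $x$ to $y$ to some $g\in\Aut(\str B)$. In $\str B_y$, the extendable sets $g(T)\setminus\{y\}$ and $T\setminus\{y\}$ have types $\str H_5$ and $\str T_{4,1}$, and both contain $R\setminus\{y\}$. This again contradicts Lemma~\ref{lem:five}.

\smallskip
\emph{The case $n\ge6$.} A transposition of an $(n-1)$-subset of $A$ is a partial automorphism. Its extension has even order, so some power of it is an involution $t$ fixing $n-3$ vertices. By Observation~\ref{obs:inv}, $t$ fixes no others. If $t$ had three $2$-cycles, it would reverse the $n$-set formed by them and $n-6$ fixed vertices. Hence $|B|\le n+1$ and $\str B=\str A$. Every $3$-cycle restricts to a partial automorphism on an $n$-set, so it is an automorphism of $\str A$. Thus $\str A\cong\str H_{n+1}$.
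\end{proof}

\section{EPPA in arity three}\label{sec:three}
For $n=3$, involutions have no fixed points, and Theorem~\ref{thm:bender} does not apply. We show instead that witnesses must admit large elementary abelian $2$-groups. Write $O(G)$ for the largest normal subgroup of odd order in a finite group $G$.

\begin{lemma}\label{lem:core}
Let $\str B$ be a finite $3$-hypertournament and let $G=\Aut(\str B)$. In the action of $G/O(G)$ on the set of $O(G)$-orbits, all point stabilisers have odd order. Any two vertices of an extendable set lie in different $O(G)$-orbits and are exchanged by an involution of $G$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:inv}, each $G_x$ has odd order. So does $G_xO(G)$, which is the stabiliser of the $O(G)$-orbit of $x$. If $\{x,y\}$ is extendable, some automorphism exchanges $x$ and $y$, and an odd power $t$ of it has order a power of $2$. Since $t^2\in G_x$, the element $t$ is an involution. It cannot stabilise the $O(G)$-orbit of $x$.
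\end{proof}

\begin{lemma}\label{lem:derived}
Let $H$ be a solvable permutation group of derived length at most $\delta$, and let $x_1,\dots,x_N$ be distinct points. If every order-preserving partial injection of the sequence $x_1,\dots,x_N$ extends to an element of $H$, then $N\le\delta+1$.
\end{lemma}
\begin{proof}
We use induction on $\delta$, the case $\delta=0$ being clear. The subgroup $V=H^{(\delta-1)}$ is abelian and normal. All increasing pairs $(x_i,x_j)$ lie in one $H$-orbit, so the $x_i$ lie either in pairwise different $V$-orbits or in a single one. In the first case, apply the induction hypothesis to the action on the $V$-orbits.

In the second case, $H_{x_1}$ preserves the orbit $Vx_1$. Its $(\delta-1)$-st derived subgroup lies in $V_{x_1}$, which acts trivially on $Vx_1$ because $V$ is abelian. The points $x_2,\dots,x_N$ satisfy the hypothesis for the action of $H_{x_1}$ on $Vx_1$. Hence $N-1\le\delta$.
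\end{proof}

The next lemma combines standard facts from finite group theory.

\begin{lemma}\label{lem:rank}
For every $\rho$ there is $\delta$ with the following property. If $G$ is a finite group with $O(G)=1$ and with no subgroup $\Z_2^\rho$, then every subgroup $H\le G$ of odd order is solvable of derived length at most $\delta$.
\end{lemma}
\begin{proof}
Throughout, ``bounded'' means bounded in terms of $\rho$. Let $R$ be a $2$-subgroup of $G$, and let $R_0$ be a maximal abelian normal subgroup of $R$. Then $R_0$ has fewer than $\rho$ generators, and $R/R_0$ embeds into $\Aut(R_0)$. By a lemma of P.~Hall (see~\cite{Ros}), a $p$-group of automorphisms of a finite abelian $p$-group of bounded rank has boundedly many generators. So there is a bounded $\sigma$ such that no section of $G$ is isomorphic to $\Z_2^{\sigma+1}$.

Since $O(G)=1$, the generalised Fitting subgroup of $G$ is $QE$, where $Q$ is the largest normal $2$-subgroup and $E$ is the product of the components. Its centraliser lies in $Q$. We have $E/Z(E)=T_1\times\dots\times T_j$, where the $T_i$ are nonabelian simple groups and $j\le\sigma$. An element of $H$ acting trivially on the Frattini quotient of $Q$ and on $E/Z(E)$ centralises $Q$, by coprimality, and $E$, because $E$ is perfect. It is therefore trivial. Hence $H$ embeds into
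\[
 \mathrm{GL}_\sigma(2)\times\Aut(T_1\times\dots\times T_j).
\]

Alternating groups of large degree and Weyl groups of large rank contain $\Z_2^{\sigma+1}$. By the classification of finite simple groups (see~\cite{GLS}), each $T_i$ thus has bounded order or is of Lie type and bounded rank. In both cases it has a faithful linear representation of bounded dimension, and its outer automorphism group is solvable of derived length at most $3$. The group $H$ is solvable by the Feit--Thompson theorem~\cite{FT}. By Zassenhaus's theorem~\cite{Zas}, the derived length of a solvable linear group is bounded in terms of the dimension. As $H$ permutes only $j\le\sigma$ factors, its derived length is bounded.
\end{proof}

\begin{proposition}\label{prop:rank}
For every $\rho$, the automorphism group of every EPPA-witness for a sufficiently large $3$-hypertournament contains $\Z_2^\rho$.
\end{proposition}
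\begin{proof}
Take $\delta$ from Lemma~\ref{lem:rank}. By Ramsey's theorem, a sufficiently large $\str A$ has vertices $x_0,\dots,x_{\delta+2}$ whose increasing triples all have the same value. Let $G$ be the automorphism group of a witness for $\str A$, and suppose that it does not contain $\Z_2^\rho$. Then neither does $G/O(G)$, whose Sylow $2$-subgroups are isomorphic to those of $G$.

Let $H\le G/O(G)$ be the stabiliser of the $O(G)$-orbit of $x_0$. By Lemmas~\ref{lem:core} and~\ref{lem:rank}, $H$ has derived length at most $\delta$, and the $O(G)$-orbits of $x_1,\dots,x_{\delta+2}$ are distinct. Every order-preserving partial injection of $x_1,\dots,x_{\delta+2}$, extended by $x_0\mapsto x_0$, is a partial automorphism of $\str A$. This contradicts Lemma~\ref{lem:derived}.
\end{proof}

The hypertournament $\str P$ has vertex set $\{0,1,2,3,4\}$, and its increasing triples with value $0$ are $012$, $023$ and $034$. The set $\{0,1,2,4\}$ shows that it is not even. We use the following description: $\str P$ consists of a triple $R=\{0,2,3\}$ and two vertices $u=1$, $v=4$ such that $R\cup\{u\}$ and $R\cup\{v\}$ induce $\str H_4$ and $\omega(u,v,\cdot)$ is not constant on $R$. This determines $\str P$ up to isomorphism, because rotating $R$ and exchanging $u,v$ permutes the six non-constant functions transitively.

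\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\str B$ be the witness and put $G=\Aut(\str B)$. By Observation~\ref{obs:inv}, every $2$-subgroup of $G$ acts regularly on each of its orbits.

(i) Let $\{x,y,z\}$ be extendable, and suppose that $G$ does not contain $\Z_2^2$. Then its Sylow $2$-subgroups are cyclic or generalised quaternion. By Burnside's normal complement theorem and the Brauer--Suzuki theorem~\cite{BS}, $G/O(G)$ has a unique involution. By Lemma~\ref{lem:core}, this involution maps the $O(G)$-orbit of $x$ both to that of $y$ and to that of $z$, and these are different. So $G$ contains $\Z_2^2$. This group acts on each of its orbits transitively and by even permutations, so each orbit induces $\str H_4$.

(ii) By the Graham--Leeb--Rothschild theorem~\cite{GLR}, there is $\rho$ such that every $2$-colouring of the $2$-dimensional subspaces of $\GF_2^\rho$ is constant inside some $3$-dimensional subspace. By Proposition~\ref{prop:rank}, $\str B$ contains a translation-invariant hypertournament on $\GF_2^\rho$. Order the vectors as binary numbers, and colour the subspace $\{0<u<v<u+v\}$ by $\omega(0,u,v)$. Take a $3$-dimensional subspace with constant colour $\varepsilon$. Its reduced echelon basis identifies it, linearly and in an order-preserving way, with $\GF_2^3=\{0,\dots,7\}$.

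For $0<u<v<u+v$ in this subspace, translation by $u$ gives $\omega(0,u,u+v)=\omega(u,0,v)=\varepsilon+1$. In the leading position of $u$, the vector $v$ has digit $0$ and $u+v$ has digit $1$. Consequently, if the leading position $\ell$ of $a+b$ is lower than that of $a+c$, then
\[
 \omega(a,b,c)=\varepsilon+(\text{the digit of $a+c$ in position $\ell$}).
\]
For $y\in\{6,7\}$ this gives
\[
 \omega(0,2,5)=\omega(5,y,0)=\varepsilon,\qquad
 \omega(0,2,y)=\omega(5,y,2)=\varepsilon+1,
\]
so $\{0,2,5,y\}$ induces $\str H_4$. Moreover, $\omega(6,7,0)=\varepsilon$ and $\omega(6,7,5)=\varepsilon+1$. Hence $\{0,2,5,6,7\}$ induces $\str P$.

Finally, each of the three classes in the statement contains all finite cyclic orders and consists of $\str P$-free structures. By (ii), none of them has EPPA.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}
\subsection{The remaining case of the EPPA conjecture}
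We have not settled \cite[Conjecture~5.6]{Kon} for $n=3$. By Proposition~\ref{prop:rank}, a counterexample would have to contain a translation-invariant hypertournament on $\GF_2^\rho$ for every $\rho$. The class of all finite $3$-hypertournaments meets this condition. By~\cite[Proposition~5.4]{Kon}, EPPA for that class would imply EPPA for tournaments, which is an open problem of Herwig and Lascar~\cite{HL}.

\subsection{Small structures with infinite degree}
If the classification proposed in \cite[Conjecture~1.4]{Kon} is correct, then Theorem~\ref{thm:big} completes the list of homogeneous $n$-hypertournaments with finite big Ramsey degrees for $n\ge3$. It would consist of the unrestricted ones, the even ones and the cyclic order. Our proof colours rather long tuples and does not show where finiteness first breaks down.

\begin{question}
Which finite structures have finite big Ramsey degree in the generic $\str H_4$-free $3$-hypertournament?
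\end{question}

\end{document}
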